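\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Map}{Map}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}[2]{\langle #1,#2\rangle}

\title{Strict units in $A_m$-forms by normalization of cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwase's theorem on units compares Stasheff's two definitions of an $A_m$-space, with a homotopy unit and with a strict unit, for loop-like CW complexes.
We give a short proof which uses only difference classes and the normalization of Hochschild cochains.
An $A_\infty$-form with a homotopy unit deforms to one with a strict unit.
For finite $m$, the same is true once the top operation is chosen anew.
We determine exactly when the given top operation can be kept, and show that for every finite $m\ge3$ it sometimes cannot.
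\end{abstract}

\maketitle

\section*{Introduction}

In 1963, Stasheff \cite{Sta63} described the higher associativity of a space $X$ by an $A_m$-form, a coherent sequence of maps $a(n):K(n)\times X^n\to X$, $n\le m$, parametrized by the associahedra.
There the base point is a strict unit for every $a(n)$, while in his later book \cite{Sta70} a unit is required only for the multiplication $a(2)$.
He claimed that the retractile argument of James \cite{Jam60} makes the two definitions equivalent.

Iwase \cite{Iwa} pointed out the difficulty with this.
The retractile argument replaces $a(n)$ by a map satisfying the unit condition, but it may change the homotopy class of $a(n)$, and then $a(n+1)$ may be lost.
For a loop-like CW complex he therefore takes another route.
He builds quasi-fibrations from a two-sided bar construction, extracts from them a form with strict unit on a larger space, and compares the two spaces by an $A_m$-map.
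For $m=\infty$, related results in abstract settings are due to Lurie \cite[\S5.4.3]{Lur17}, using $\infty$-operads, and to Muro \cite{Mur16}, using model categories of operads.
See also Harpaz \cite{Har15} and Steimle \cite{Ste18} for semi-simplicial objects.

Here we stay on $X$ and add one move to the retractile argument: \emph{let $a(n-1)$ travel around a loop}.
The higher maps follow by homotopy extension, so none of them is lost, and $a(n)$ changes by a Hochschild coboundary.
The existence of $a(n+1)$ implies that the failure of the unit condition for $a(n)$ is a cocycle modulo normalized cochains.
By the normalization lemma of Eilenberg and Mac Lane \cite{EM47}, a coboundary removes it.
Apart from the face and degeneracy identities of the associahedra, the proof needs only textbook facts on homotopy groups.

The model for this argument is the algebraic proof that a minimal $A_\infty$-algebra with a homological unit is isomorphic to a strictly unital one.
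That result is due to Lazarev \cite{Laz03}, Lef\`evre-Hasegawa \cite[\S3.2.1]{LH03} and Seidel \cite{Sei08}.
The appearance of Hochschild coboundaries on the faces of $K(n)$ is familiar from the obstruction theory for ring spectra of Robinson \cite{Rob89} and Angeltveit \cite[\S3]{Ang08}.
We prove what we use of these ideas.

We fix terminology in \S\ref{s:prel}.
The results are stated in \S\ref{s:results}, together with a correction which the statement in \cite{Iwa} needs for finite $m$.
The lemmas are in \S\S\ref{s:faces}--\ref{s:fillers}, and they are put together in \S\ref{s:proof}.
The appendices contain the example which forces the correction and two remarks on conventions.

\section{Preliminaries}\label{s:prel}

Spaces are compactly generated, $X$ is a CW complex with base vertex $e$, and $\Map(Y,X)$ is the space of based maps.
Other conventions are covered by Appendix \ref{a:conv}.
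A based multiplication $\mu$ on $X$ has an \emph{h-unit} if $\mu|_{X\vee X}$ is based homotopic to the folding map.
The h-space $(X,\mu,e)$ is \emph{loop-like} if all left and right translations are homotopy equivalences.

Put $\E(n)=\Map(X^n,X)$.
We write $g\circ_k h$ for the result of substituting $h$ into the $k$-th variable of $g$, and define $s_j:\E(n)\to\E(n-1)$, $1\le j\le n$, by
\[
(s_jg)(x_1,\dots,x_{n-1})=g(x_1,\dots,x_{j-1},e,x_j,\dots,x_{n-1}).
\]

We recall the associahedra from \cite{Sta63}.
For $n\ge2$, $K(n)$ is an $(n-2)$-cell.
Its facets are the images of embeddings
\[
\circ_k:K(r)\times K(r')\to K(n),\qquad r+r'=n+1,\quad r,r'\ge2,\quad 1\le k\le r,
\]
and they are glued according to the associativity laws of substitution.
We let $K(1)$ be a point, which acts as an identity for the $\circ_k$.
The degeneracies $d_j:K(n)\to K(n-1)$, $1\le j\le n$, satisfy
\begin{align}
d_id_j&=d_{j-1}d_i\qquad(i<j),\label{e:dd}\\
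d_j(\rho\circ_k\sigma)&=
\begin{cases}
(d_j\rho)\circ_{k-1}\sigma,& j<k,\\
\rho\circ_k(d_{j-k+1}\sigma),& k\le j<k+r',\\
(d_{j-r'+1}\rho)\circ_k\sigma,& j\ge k+r',
\end{cases}\label{e:dcirc}
\end{align}
for $(\rho,\sigma)\in K(r)\times K(r')$.
Any model with these properties will do, for instance that of \cite{Sta63} or that of \cite{Iwa}.

An \emph{$A_m$-form} $a$ on $X$, $2\le m\le\infty$, consists of maps $a(n):K(n)\to\E(n)$ for the integers $1\le n\le m$, with $a(1)=1_X$ and
\begin{equation}\label{e:form}
a(n)(\rho\circ_k\sigma)=a(r)(\rho)\circ_k a(r')(\sigma).
\end{equation}
We call $n$ the arity of $a(n)$.
For $3\le n\le m+1$, the right-hand side of \eqref{e:form} defines the \emph{boundary map}
\[
\dot a(n):\partial K(n)\to\E(n),
\]
which depends only on $a(2),\dots,a(n-1)$.
A \emph{filler} of $\dot a(n)$ is an extension of it over $K(n)$.
We call a map $u:K(n)\to\E(n)$ \emph{unital} if
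\[
s_ju=a(n-1)\,d_j\qquad(1\le j\le n).
\]
The form $a$ has a \emph{strict unit} if $a(n)$ is unital for all $n\ge2$.
A \emph{deformation} is a family of $A_m$-forms $a_t$, $t\in I=[0,1]$, such that each $a_t(n)(\tau)$ is continuous in $(t,\tau)$.

\section{Results}\label{s:results}

In the first two theorems, $(X,\mu,e)$ is a loop-like CW h-space with h-unit, and $a$ is an $A_m$-form on $X$ with $a(2)=\mu$.

\begin{thm}\label{t:main}
Let $2\le m\le\infty$.
Then $X$ has an $A_m$-form $b$ with strict unit, and there is a deformation of $A_m$-forms $a_t$ with
\[
a_1=b,\qquad a_0(2)=\mu,\qquad a_0(n)=a(n)\ \text{ for all } n<m.
\]
In particular, if $m=\infty$ or $m=2$, then $a$ itself is deformed to $b$.
\end{thm}

For finite $m\ge3$, the top map $a_0(m)$ may differ from $a(m)$.
The next theorem says when this can be avoided.

\begin{thm}\label{t:top}
Let $2\le m<\infty$.
Then $a$ itself can be deformed to an $A_m$-form with strict unit if and only if
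\begin{equation}\tag{U}\label{e:U}
s_j\dot a(m+1):\partial K(m+1)\to\E(m)\ \text{ is null-homotopic for every } j.
\end{equation}
This holds, for example, if $a$ extends to an $A_{m+1}$-form.
\end{thm}

Both theorems are proved in \S\ref{s:proof}.
The following one is proved in Appendix \ref{a:example}.

\begin{thm}\label{t:example}
For every finite $m\ge3$, there are a connected CW abelian group $X$ and an $A_m$-form $a$ on $X$, with $a(2)$ the addition, which cannot be deformed to an $A_m$-form with strict unit.
\end{thm}

The main theorem of \cite{Iwa}, which is Theorem 2.2 there, asserts for all $m$ that a form with strict unit exists and that there is a deformation between the two $A_m$-forms.
If the deformation is meant to start from the whole of the given form, including $a(m)$, then Theorem \ref{t:example} shows that the second assertion is false in general for finite $m\ge3$.
Theorems \ref{t:main} and \ref{t:top} prove the first assertion in all cases, and the second in every case in which it is true.

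\section{Faces of associahedra}\label{s:faces}

\begin{lem}\label{l:basic}
Let $a$ be an $A_m$-form.
\begin{enumerate}
\item Every deformation of the $A_k$-form $\{a(n)\}_{n\le k}$, $k\le m$, extends to a deformation of $a$.
In particular, so does a homotopy of $a(k)$ rel $\partial K(k)$, the lower maps being kept fixed.
\item If $a(2),\dots,a(n-1)$ are unital, $3\le n\le m+1$, then $s_j\dot a(n)=a(n-1)\,d_j$ on $\partial K(n)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A deformation in arities less than $n$ gives a homotopy of $\dot a(n)$.
It extends to a homotopy of $a(n)$ by the homotopy extension property (HEP) of $(K(n),\partial K(n))$.
Now use induction on $n$.

(2) The operators $s_j$ obey the rule \eqref{e:dcirc} with respect to substitution of maps.
Apply this to the right-hand side of \eqref{e:form}, and use that $a(r)$ and $a(r')$ are unital.
\end{proof}

Let $\nu$ be the point of $K(2)$.
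For $k\ge3$, define $F_0,\dots,F_k:K(k-1)\to\partial K(k)$ by
\[
F_0(\sigma)=\nu\circ_2\sigma,\qquad F_i(\sigma)=\sigma\circ_i\nu\quad(0<i<k),\qquad F_k(\sigma)=\nu\circ_1\sigma.
\]
For $k\ge4$ these are $k+1$ distinct facets, and no other facet has $K(k-1)$ as a factor.
For $k=3$, $F_0=F_2$ and $F_1=F_3$ are the two ends of the interval $K(3)$.
Orient every $K(k)$, and give $F_i$ the orientation of $K(k-1)$.

\begin{lem}\label{l:sign}
The incidence numbers $[K(k):F_i]=\pm1$ alternate with $i$.
\end{lem}

\begin{proof}
This is clear for $k=3$.
Let $k\ge4$ and $1\le j\le k$.
By \eqref{e:dcirc}, $d_jF_{j-1}$ and $d_jF_j$ are the identity, and $d_j$ sends every other facet into $\partial K(k-1)$.
So the map of spheres $\partial K(k)\to K(k-1)/\partial K(k-1)$ induced by $d_j$ has degree $[K(k):F_{j-1}]+[K(k):F_j]$.
This degree is zero, because the map extends over $K(k)$.
\end{proof}

\section{Cochains of a loop-like h-space}\label{s:cochains}

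In this section and the next, we fix an $A_m$-form $a$ and an integer $n$ with $3\le n\le m$, and put $q=n-2$.
We assume that $a(2),\dots,a(n-1)$ are unital and that $\mu=a(2)$ is loop-like.
Thus $\mu$ has $e$ as a strict unit, and it is homotopy associative by $a(3)$.

\subsection{Difference classes}

We recall some elementary obstruction theory \cite[Chapter V, \S5]{Whi78}.
Let $Z$ be a simple space, that is, a path-connected space whose fundamental group acts trivially on $\pi_iZ$ for all $i\ge1$.
A map $u$ from an oriented $q$-sphere to $Z$ then has a class $[u]$ in the abelian group $\pi_qZ$, regardless of base points.

Two maps $u,v$ from an oriented $q$-cell to $Z$ which agree on the boundary have a \emph{difference class} $\dif uv\in\pi_qZ$.
It is natural in $Z$ and satisfies $\dif uv+\dif vw=\dif uw$.
It vanishes exactly when $u\simeq v$ rel boundary, and for fixed $v$ it takes every value.
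If $P$ is an oriented $(q+1)$-cell with facets $F$, and $u,v:\partial P\to Z$ agree on the boundary of each facet, then
\begin{equation}\label{e:add}
[u]-[v]=\sum_F\,[P:F]\,\dif{u|_F}{v|_F}.
\end{equation}

We apply this to path components of $\Map(Y,X)$.
The shear map $(x,y)\mapsto(x,xy)$ of $X\times X$ is an equivalence on each fibre of the first projection.
It is therefore a weak equivalence, and a homotopy equivalence by Whitehead's theorem.
So the monoid $[Y,X]$ is a group, and right translation by $g\in\Map(Y,X)$ is a homotopy equivalence from the component of the constant map to the component $\Map(Y,X)_g$ of $g$.
The former is a connected h-space.
Hence every component is simple, and
\begin{equation}\label{e:untwist}
\pi_q\Map(Y,X)_g\cong[Y,\Omega^qX],\quad\text{naturally in }Y.
\end{equation}
This is our only use of the loop-like condition.

\subsection{Normalized cochains}

Let $M_k$ be the component of $\E(k)$ which contains the $k$-fold products, and put $C^k=\pi_qM_k$.
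Define $\delta_0,\dots,\delta_k:M_{k-1}\to M_k$ by
\[
\delta_0g=\mu\circ_2g,\qquad \delta_ig=g\circ_i\mu\quad(0<i<k),\qquad \delta_kg=\mu\circ_1g,
\]
so that $\dot a(k)F_i=\delta_i\,a(k-1)$.
We also write $\delta_i$ and $s_j$ for the induced homomorphisms, and put
\[
\delta=\sum_{i=0}^k(-1)^i\delta_i:C^{k-1}\to C^k,\qquad N^k=\bigcap_{j=1}^k\ker s_j\subset C^k.
\]
For $i<j$, the maps $\delta_j\delta_i$ and $\delta_i\delta_{j-1}$ differ by at most one change of brackets, so they are homotopic.
Hence $\delta\delta=0$.
Since $e$ is a strict unit for $\mu$, we also have
\begin{equation}\label{e:cosimp}
s_is_j=s_{j-1}s_i\quad(i<j),\qquad
s_j\delta_i=
\begin{cases}
\delta_is_{j-1},& i\le j-2,\\
1,& i=j-1,\ j,\\
\delta_{i-1}s_j,& i\ge j+1.
\end{cases}
\end{equation}
Consequently, for $g\in C^{k-1}$ and $1\le j\le k$,
\begin{equation}\label{e:sdelta}
s_j\delta g=\sum_{i=0}^{j-2}(-1)^i\delta_is_{j-1}g-\sum_{i=j}^{k-1}(-1)^i\delta_is_jg.
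\end{equation}

The next lemma is the normalization argument of \cite{EM47}.

\begin{lem}\label{l:normal}
If $c\in C^n$ and $\delta c\in N^{n+1}$, then $c+\delta f\in N^n$ for some $f\in C^{n-1}$.
\end{lem}

\begin{proof}
Suppose that $s_\ell c=0$ for all $\ell<j$, and put $g=s_jc$.
For $\ell<j$ we have $s_\ell g=s_{j-1}s_\ell c=0$, and so $s_\ell\delta g=0$ by \eqref{e:sdelta}.
Again by \eqref{e:sdelta}, the hypothesis $s_j\delta c=0$ reads $\sum_{i=j}^n(-1)^i\delta_ig=0$.
Thus $\delta g=\sum_{i<j}(-1)^i\delta_ig$, and \eqref{e:cosimp} gives $s_j\delta g=(-1)^{j-1}g$.
It follows that $c+(-1)^j\delta g$ is killed by $s_1,\dots,s_j$.
It has the same coboundary as $c$, so we can do this for $j=1,\dots,n$ in turn.
\end{proof}

\subsection{The fat wedge}

Let $S_j\subset X^n$ be the subspace where $x_j=e$, and let $\iota$ be the inclusion of the fat wedge $T=S_1\cup\dots\cup S_n$ into $X^n$.
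By \eqref{e:untwist}, $C^n=[X^n,\Omega^qX]$, and $s_j$ is restriction to $S_j$.
The next lemma is the case of James's retractile argument \cite{Jam60} that we need.

\begin{lem}\label{l:wedge}
The restriction $\iota^*:C^n\to[T,\Omega^qX]$ is onto, and its kernel is $N^n$.
\end{lem}

\begin{proof}
Let $T_j=S_1\cup\dots\cup S_j$, with $T_0$ the base point.
Let $p_j:X^n\to S_j$ replace $x_j$ by $e$.
It maps each $S_i$ into itself.

Suppose that $g:T\to\Omega^qX$ is null-homotopic on every $S_j$.
If $g$ is trivial on $T_{j-1}$, then $g=gp_j$ on $T_j$.
So $g|_{T_j}$ is null-homotopic, and by HEP we may assume that $g$ is trivial on $T_j$.
By induction $g$ is null-homotopic.
This shows that $\ker\iota^*=N^n$.

If $\theta\in[T,\Omega^qX]$ vanishes on each of $S_1,\dots,S_{j-1}$, then $\theta-\iota^*p_j^*(\theta|_{S_j})$ vanishes on each of $S_1,\dots,S_j$.
So every class is congruent, modulo the image of $\iota^*$, to one which vanishes on every $S_j$.
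We have just seen that such a class is zero.
\end{proof}

\section{Changing a filler}\label{s:fillers}

In this section, a filler means a filler of $\dot a(n)$.
Two fillers $u,v$ have a difference class $\dif uv\in C^n$.
A filler $u$ completes $a(1),\dots,a(n-1)$ to an $A_n$-form.
The boundary map $\partial K(n+1)\to M_{n+1}$ of that form has a class
\[
o(u)\in C^{n+1},
\]
which is the obstruction to extending it to an $A_{n+1}$-form.

\begin{lem}\label{l:unital}
There is a unital filler $v$, and $o(v)\in N^{n+1}$.
Every filler $u$ with $\dif uv\in N^n$ is homotopic rel $\partial K(n)$ to a unital filler.
\end{lem}

\begin{proof}
Define $w:K(n)\to\Map(T,X)$ by letting $w(\tau)$ be $a(n-1)(d_j\tau)$ on $S_j\cong X^{n-1}$.
These prescriptions agree on overlaps by \eqref{e:dd}, since $a(n-1)$ is unital.
A filler $u$ is unital exactly when $\iota^*u=w$.
By Lemma \ref{l:basic}(2), this equation always holds on $\partial K(n)$, so we have a class
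\[
\theta(u)=\dif{\iota^*u}{w}\in[T,\Omega^qX],\qquad\text{and}\qquad\theta(u)-\theta(u')=\iota^*\dif u{u'}.
\]
If $\theta(u)=0$, then $u$ is homotopic rel $\partial K(n)$ to a unital filler, by HEP for the pair $(K(n),\partial K(n))\times(X^n,T)$.

The class $\dif u{a(n)}$ can be chosen at will, and $\iota^*$ is onto by Lemma \ref{l:wedge}.
Hence some filler has $\theta(u)=0$, and a unital filler $v$ exists.
By Lemma \ref{l:basic}(2), $s_jo(v)$ is represented by the restriction of $vd_j$ to $\partial K(n+1)$, so it is zero.
Finally, if $\dif uv\in N^n$, then $\theta(u)=\iota^*\dif uv=0$ by Lemma \ref{l:wedge}.
\end{proof}

\begin{lem}\label{l:cobound}
\begin{enumerate}
\item For any fillers $u$ and $v$, we have $o(u)-o(v)=\pm\delta\dif uv$.
\item For every $f\in C^{n-1}$, the $A_m$-form $a$ can be deformed to an $A_m$-form $a'$ with $a'(k)=a(k)$ for $k<n$ and $\dif{a'(n)}{a(n)}=\delta f$.
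\end{enumerate}
\end{lem}

\begin{proof}
(1) The two boundary maps on $\partial K(n+1)$ differ only in the interiors of the facets $F_i$, where they are $\delta_iu$ and $\delta_iv$.
Apply \eqref{e:add} and Lemma \ref{l:sign}.

(2) On the $q$-cell $I\times K(n-1)$, choose a map $h$ into $M_{n-1}$ which agrees on the boundary with the stationary homotopy of $a(n-1)$, and whose difference class from it is $f$.
Thus $h$ is a homotopy rel $\partial K(n-1)$ from $a(n-1)$ to itself.
By Lemma \ref{l:basic}(1), it extends to a deformation $a_t$ of $a$ which is stationary in arities less than $n-1$.

Apply \eqref{e:add} to $P=I\times K(n)$ and the two maps
\[
H(t,\tau)=a_t(n)(\tau),\qquad H'(t,\tau)=a(n)(\tau),
\]
which agree on the boundary of each facet of $P$.
Both are defined on all of $P$, so the left-hand side is zero.
The facet $\{0\}\times K(n)$ contributes nothing, and $\{1\}\times K(n)$ contributes $\pm\dif{a_1(n)}{a(n)}$.
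We claim that the side facets together contribute $\pm\delta f$.

If $n\ge4$, then $H=\delta_ih$ on $I\times F_i$, and $H=H'$ on the other side facets.
So the claim follows from Lemma \ref{l:sign}.
If $n=3$, then $h$ is a loop $h_t$ of multiplications based at $\mu$.
On the two sides of the square $P$, the map $H'$ is constant, and $H$ gives the loops $h_t\circ_2h_t$ and $h_t\circ_1h_t$.
Each is the diagonal of a torus $(t,t')\mapsto h_t\circ_kh_{t'}$, so their classes are $\delta_0f+\delta_2f$ and $\delta_1f+\delta_3f$.
They enter with opposite signs, which proves the claim.

Hence $\dif{a_1(n)}{a(n)}=\pm\delta f$, with a sign independent of $f$.
Replace $f$ by $-f$ if necessary, and put $a'=a_1$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:top}}\label{s:proof}

\begin{prop}\label{p:step}
Let $a$ be an $A_m$-form with $a(2)$ loop-like, and let $3\le n\le m$.
Suppose that $a(2),\dots,a(n-1)$ are unital and that $o(a(n))\in N^{n+1}$.
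Then $a$ can be deformed to an $A_m$-form $a''$ such that $a''(k)=a(k)$ for $k<n$ and $a''(n)$ is unital.
The deformation is stationary in arities less than $n-1$.
\end{prop}

\begin{proof}
Take a unital filler $v$ by Lemma \ref{l:unital}, and put $c=\dif{a(n)}v$.
By Lemma \ref{l:cobound}(1),
\[
\pm\delta c=o(a(n))-o(v)\in N^{n+1}.
\]
So Lemma \ref{l:normal} gives $f$ with $c+\delta f\in N^n$.
The deformation constructed in Lemma \ref{l:cobound}(2) takes $a$ to a form $a'$ with $\dif{a'(n)}v=\delta f+c\in N^n$.
By Lemma \ref{l:unital}, $a'(n)$ is homotopic rel $\partial K(n)$ to a unital filler.
By Lemma \ref{l:basic}(1), this homotopy extends to a deformation of $a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We deform the form in stages, making its $n$-th map unital at stage $n$.
Since $\mu$ has an h-unit, HEP for $(X\times X,X\vee X)$ gives a homotopy from $\mu$ to a multiplication with strict unit, which is again loop-like.
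It extends to a deformation of $a$ by Lemma \ref{l:basic}(1).
This is stage $2$, and it settles the case $m=2$.

For $3\le n<m$, the obstruction class of the current $n$-th map is zero, because the current $(n+1)$-st map exists.
So Proposition \ref{p:step} provides stage $n$.

If $m=\infty$, run stage $n$ during the time interval $[1-2^{2-n},\,1-2^{1-n}]$.
The map of arity $k$ moves only in the stages $n\le k+1$, and afterwards it is unital and independent of $t$.
Hence the deformation extends continuously to $t=1$, where it is an $A_\infty$-form $b$ with strict unit.

If $3\le m<\infty$, the stages $2,\dots,m-1$ deform $a$ to an $A_m$-form $a'$ with $a'(n)$ unital for $n<m$.
Replace $a'(m)$ by a unital filler, which exists by Lemma \ref{l:unital}.
This gives an $A_m$-form $b$ with strict unit.
Now run the deformation backwards in arities less than $m$, and extend it to a deformation of $b$ by Lemma \ref{l:basic}(1).
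It joins $b$ to an $A_m$-form which agrees with $a$ in all arities less than $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}]
A deformation of $a$ gives a homotopy of $\dot a(m+1)$, so \eqref{e:U} is invariant under deformations.
A form with strict unit satisfies \eqref{e:U} by Lemma \ref{l:basic}(2).
Thus the condition is necessary.

For sufficiency we may assume that $m\ge3$ and that the stages $2,\dots,m-1$ have been carried out.
Then \eqref{e:U} says that $o(a(m))\in N^{m+1}$, and Proposition \ref{p:step} applies with $n=m$.
Finally, if $a$ extends to an $A_{m+1}$-form, then $\dot a(m+1)$ is itself null-homotopic.
\end{proof}

\appendix

\section{Proof of Theorem \ref{t:example}}\label{a:example}

Let $n=m\ge3$ and $q=m-2$.
Let $G$ be a countable CW abelian group which is an Eilenberg--Mac Lane space of type $(\mathbb Z,m-1)$; see \cite{Mil57}.
Put $X=S^1\times G$, written additively.
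The maps $b(k)(\tau)(x)=x_1+\dots+x_k$ make up an $A_\infty$-form, so $o(b(m))=0$.

Let $\varphi:X\to S^1\to\Omega^qX$ be the projection followed by a generator of $\pi_1\Omega^qX=\pi_{m-1}X=\mathbb Z$.
It is non-trivial on $\pi_1$, and so it is not null-homotopic.
Identify $K(m)/\partial K(m)$ with $S^q$, and define an $A_m$-form by $a(k)=b(k)$ for $k<m$ and
\[
a(m)(\tau)(x_1,\dots,x_m)=\varphi(x_2)(\tau)+x_1+\dots+x_m.
\]
Under \eqref{e:untwist}, the class $c=\dif{a(m)}{b(m)}$ is represented by $x\mapsto\varphi(x_2)$.
Since $X$ is commutative, $\delta_ic$ is represented by
\[
\varphi(x_3)\quad(i=0,1),\qquad \varphi(x_2+x_3)\quad(i=2),\qquad \varphi(x_2)\quad(3\le i\le m+1).
\]
So the restriction of $\delta c$ to the third axis of $X^{m+1}$ is $[\varphi]-[\varphi]+[\varphi]\ne0$.
This axis lies in the subspace $x_1=0$, whence $s_1\delta c\ne0$.
By Lemma \ref{l:cobound}(1), $o(a(m))=\pm\delta c$.
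Thus \eqref{e:U} fails, and Theorem \ref{t:top} completes the proof.
\qed

\section{Other conventions}\label{a:conv}

\subsection{Ordinary products}

In \cite{Iwa}, products carry the ordinary product topology.
Our argument depends only on maps from compact polyhedra $P$ into the spaces $\Map(Y,X)$, and these can be read throughout as maps $P\times Y\to X$.
The pairs to which we applied HEP remain closed cofibrations.
The space $X\times X$ has the homotopy type of a CW complex \cite{Mil59}, which suffices for Whitehead's theorem.
So the proofs hold in that setting too.

\subsection{Unbased higher maps}

If the maps $a(n)(\tau)$ are not required to be based for $n\ge3$, the same proofs apply with free maps and free homotopy classes, and with $T_0=\emptyset$.
The multiplications $a_t(2)$ can still be kept based.
After stage $2$ they move only at stage $3$.
There we may replace $f$ by $f-\delta s_1f$, which has the same coboundary and vanishes on evaluation at $(e,e)$.
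It is therefore represented by a loop of based maps.

\end{document}
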